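\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

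\begin{document}

\title{On the number of plane curves with infinitely many points of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a geometrically integral plane curve of degree $d$ over $\Q$. If $C$ has a rational point of multiplicity $d-k$, the lines through that point cut out infinitely many points of degree at most $k$. Other constructions of such points exist, and they have not been classified.

We prove that the number of curves of height at most $B$ with infinitely many points of degree at most $k$ is asymptotic to $c_{d,k}B^{(k+1)(2d+2-k)/2}$, and that almost all of these curves have a rational point of multiplicity $d-k$. This holds for $3\le k\le d-2$ when $d\ge 12$, and for $k=2$ when $d\ge 300$. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\Z[x,y,z]$ be a primitive form of degree $d$, irreducible over $\C$, and let $C\subset\PP^2_\Q$ be the curve $F=0$. The \textbf{height} $H(C)$ is the largest absolute value of a coefficient of $F$. The \textbf{minimum density degree} $a(C)$ is the least $n$ such that $C$ has infinitely many closed points of degree $n$. It is a birational invariant, and $a(C)\le d$.

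By Faltings' theorem, $a(C)=1$ forces the geometric genus to be at most $1$. Harris--Silverman \cite{HS} and Abramovich--Harris \cite{AH} traced quadratic and cubic points to maps, over $\overline\Q$, onto curves of genus at most $1$. Debarre--Fahlaoui \cite{DF} showed that there are further sources in every higher degree. The classification is now known over $\overline\Q$ up to degree $5$, by Kadets--Vogt \cite{KV}, and is open beyond that. For smooth plane curves, however, there is a complete answer.

\begin{thm}[Debarre--Klassen \cite{DK}]\label{thm:DK}
Let $C$ be a smooth plane curve over $\Q$ of degree $d\ge 8$. Then $a(C)=d-1$ if $C(\Q)\ne\emptyset$, and $a(C)=d$ otherwise.
\end{thm}

So for $d\ge8$, curves with $a(C)\le d-2$ are singular, and have density zero. We want to know how rare they are.

\begin{question}\label{q:main}
Fix $d$ and $k\le d-2$. How fast does
$$N_{d,k}(B):=\#\{C\subset \PP^2_\Q \text{ geometrically integral of degree } d:\ a(C)\le k,\ H(C)\le B\}$$
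grow as $B\to\infty$? Where do the low degree points on a typical such curve come from?
\end{question}

One source is visible at once. If $C$ has a rational point of multiplicity at least $d-k$, projection from it has degree at most $k$, so $a(C)\le k$. The forms with this multiplicity at a given point make up a linear space of dimension
\begin{equation}\label{eq:r}
r=r(d,k):=\binom{d+2}{2}-\binom{d-k+1}{2}=\frac{(k+1)(2d+2-k)}{2}.
\end{equation}
Our first theorem shows that all other sources together are negligible.

\begin{thm}\label{thm:main1}
Let $d\ge 12$ and $3\le k\le d-2$. Then
$$N_{d,k}(B)\sim c_{d,k}\,B^{(k+1)(2d+2-k)/2}$$
as $B\to\infty$, where $c_{d,k}>0$.

(The constant is given in Definition \ref{def:const}. Theorem \ref{thm:details1} is a version with a power-saving error term.)
\end{thm}

Quadratic points behave differently. Here $r=3d$, but the forms defining hyperelliptic curves with no point of multiplicity $d-2$ can move in families of dimension $3d+2$. No dimension count can discard these. We show that they nevertheless have few integer points.

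\begin{thm}\label{thm:main2}
Let $d\ge 300$. Then
$$N_{d,2}(B)\sim c_{d,2}\,B^{3d}$$
as $B\to\infty$, where $c_{d,2}>0$.

(See Theorem \ref{thm:details2} for the error term.)
\end{thm}

The proofs also answer the second half of Question \ref{q:main}.

\begin{cor}\label{cor:main}
Let $(d,k)$ be as in Theorem \ref{thm:main1} or Theorem \ref{thm:main2}. Order the curves of degree $d$ with $a(C)\le k$ by height. Then $100\%$ of them have exactly one singular point, this point is rational and ordinary of multiplicity $d-k$, and both $a(C)$ and the $\Q$-gonality of the normalization equal $k$.
\end{cor}

\begin{remark}
The closest earlier results concern individual curves with few singularities. Coppens--Kato \cite{CK} and Ohkouchi--Sakai \cite{OS} give conditions under which the gonality of a plane curve is computed by a projection. Theorem \ref{thm:DK} was extended to curves on other surfaces by Smith--Vogt \cite{SV}, and to plane curves with a bounded number of nodes and cusps by Canale, Chen, Curewitz, Daum, Dovgodko, Santiago-Calder\'on and Yajnik \cite{CCC}. To count, we have to allow arbitrary singularities and every geometric genus. We know of no earlier determination of the order of magnitude of $N_{d,k}(B)$ in the ranges above.
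\end{remark}

\begin{remark}
We do not settle the two extreme cases. For $k=d-1$, Theorem \ref{thm:DK} turns the problem into counting plane curves with a rational point, which is the subject of the Poonen--Voloch conjecture \cite{PV}. For $k=1$, the curves of genus $0$ form a family of dimension $3d$, far above $r=2d+1$, and our method does not close this gap. We have not tried to optimize the bounds $12$ and $300$.
\end{remark}

\subsection{Overview of the proof}
There are three steps.
\begin{itemize}
\item We count forms with a rational point $P$ of multiplicity $d-k$, one lattice at a time, as Katznelson \cite{Kat} did for singular matrices. When $P$ has large height the lattice may be very skew, and we control it by an arithmetic B\'ezout inequality.
\item For $k\ge3$, we show that every other curve with $a(C)\le k$ lies on a variety of dimension at most $r$ with no linear component. Curves of genus at most $r-3d$ lie on such a variety by the dimension formula for Severi varieties. In higher genus, traces of differentials force the moving divisors to be collinear, up to a few cases that we treat separately.
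\item For $k=2$, the determinant method places nearby integer points of the exceptional families in linear spaces of small dimension. We then show that such linear spaces meet these families in large codimension.
\end{itemize}

\subsection{Outline of the paper}
Sections 2 and 3 collect the geometric and the arithmetic tools. Section 4 counts curves with a rational multiple point and works out an example. Section 5 proves Theorem \ref{thm:main1}. Section 6 proves Theorem \ref{thm:main2} and Corollary \ref{cor:main}.

\subsection{Notations}
Throughout, $d\ge12$. Implied constants may depend on $d$ and $\epsilon$ only.

Let $S_j$ be the space of complex ternary forms of degree $j$, let $\sigma_j=\dim S_j$, and let $S_j(\Z)$ be the lattice of forms with integer coefficients. We write $|F|$ for the largest absolute value of a coefficient, and $H(P)$ for the Weil height on $\PP^2(\Q)$. Dimensions of sets of forms are affine dimensions of Zariski closures.

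We call $F\in S_d$ \textbf{integral} if it is irreducible over $\C$. In that case $C$ is its curve, $\nu:X\to C$ is the normalization, $g$ is the genus of $X$, $K$ is its canonical class, and $L=\nu^*\OO(1)$. We put $m=d-k$ and
$$g_k:=r(d,k)-3d=\frac{(k-2)(2d-k-1)}{2},\qquad\text{so that}\qquad g_{k+1}-g_k=d-k.$$

\section{Preliminaries on curves}

\subsection{Points of low degree}
\begin{thm}[Faltings \cite{Fal}]\label{thm:Faltings}
In an abelian variety over a number field, the Zariski closure of any set of rational points is a finite union of translates of abelian subvarieties.
\end{thm}

\begin{thm}[Kadets--Vogt {\cite[Theorems 1.2 and 1.3]{KV}}]\label{thm:KV}
Let $X/\Q$ be a smooth projective geometrically integral curve with $a(X)=n$.
\begin{enumerate}[label=(\alph*)]
\item If $n=2$, then $X$ is a double cover of $\PP^1$ or of an elliptic curve.
\item Put $\mu=\lceil n/2\rceil-1$. Either there is a $\Q$-morphism of curves $\phi:X\to Y$ with $\deg\phi\ge2$ and $n=a(Y)\deg\phi$, or the genus of $X$ is at most
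$$\max\{n(n-1)/2+1,\ \mu(3n-4-3\mu)\}.$$
\end{enumerate}
\end{thm}

For $n\ge2$ the bound in (b) is at most $n(n-1)$, because $\mu(3n-4-3\mu)\le(3n-4)^2/12$.

\subsection{Plane curves}
\begin{prop}\label{prop:plane}
\begin{enumerate}[label=(\alph*)]
\item The integral forms of genus $g$ have dimension at most $3d+g$ \cite{Zar}.
\item For any $g'$, the integral forms of genus at most $g'$ are closed in the set of integral forms \cite{DH}.
\item If $X\to Y$ has degree $u$ and $Y$ has genus $\gamma$, then $g\le u\gamma+(u-1)(d-1)$.
\item For $1\le j<d$ we have $h^0(K-jL)\ge g-g_{j+2}$.
\end{enumerate}
\end{prop}
\begin{proof}
A general projection $X\to\PP^1$ of degree $d$ separates the points of a general fiber of $X\to Y$. So (c) is the Castelnuovo--Severi inequality. Part (d) is Riemann--Roch together with $h^0(jL)\ge\sigma_j$.
\end{proof}

\subsection{The Cayley--Bacharach condition}
The next lemma is due to Bastianelli--Cortini--De Poi \cite{BCD}. We include the short proof.

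\begin{lemma}\label{lem:CB}
Let $x_1,\dots,x_n\in\C^3$ represent $n\ge1$ distinct points of $\PP^2$. Suppose that $\sum c_iG(x_i)=0$ for all $G\in S_j$, where every $c_i$ is nonzero. Then $n\ge j+2$. If moreover $n\le 2j+1$, the points are collinear.
\end{lemma}
\begin{proof}
If $n\le j+1$, some product of $j$ linear forms vanishes at all the points except $x_1$, which is impossible.

We prove the second claim by induction on $j$; it is vacuous for $j=0$. For any line $\ell$, multiplying by the equation of $\ell$ shows that the points off $\ell$, if there are any, satisfy the hypothesis in degree $j-1$. Take $\ell$ through $x_1$ and $x_2$. At most $2j-1$ points lie off $\ell$. If there are any, then there are at least $j+1$, and by induction they lie on a line $\ell'$. At most $j$ points then lie off $\ell'$, so none do.
\end{proof}

\section{Preliminaries on counting integer points}

\subsection{Lattices}
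Let $\Lambda\subset S_d(\Z)$ be a lattice of rank $r$, with successive minima $1\le\lambda_1\le\dots\le\lambda_r$ for $|\cdot|$. By the geometry of numbers \cite{Cas}, we have $\prod\lambda_i\asymp\covol(\Lambda)$. There is also a basis $v_1,\dots,v_r$ with $|v_i|\asymp\lambda_i$ such that $|\sum c_iv_i|\asymp\max|c_i|\lambda_i$. Counting in these coordinates gives the following standard estimates.

\begin{lemma}\label{lem:lattice}
Let $B\ge1$ and $\Lambda(B)=\{F\in\Lambda:|F|\le B\}$. Let $\mathcal B$ be the unit ball of $|\cdot|$ in $\Lambda\otimes\R$.
\begin{enumerate}[label=(\alph*)]
\item We have $\#\Lambda(B)\ll B^r/\prod_i\min(B,\lambda_i)$.
\item If $\lambda_r\ll B$, then
$$\#\Lambda(B)=\frac{\vol(\mathcal B)}{\covol(\Lambda)}B^r+O\Big(\frac{\lambda_rB^{r-1}}{\covol(\Lambda)}\Big).$$
The same error term bounds the number of points of $\Lambda(B)$ on any hypersurface of degree $O(1)$ in $\Lambda\otimes\C$.
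\end{enumerate}
\end{lemma}

\subsection{An arithmetic B\'ezout inequality}
Recall Gelfond's inequality \cite[Lemma 1.6.11]{BG}: if $G$ divides a nonzero polynomial $G'$ of bounded degree over $\Z$, then $|G|\ll|G'|$.

\begin{lemma}\label{lem:bezout}
Let $G\in S_s(\Z)$ and $G'\in S_{s'}(\Z)$ have no common factor of positive degree, with $s,s'\le d$. If their curves meet at $P\in\PP^2(\Q)$ with multiplicity at least $i$, then $H(P)^i\ll|G|^{s'}|G'|^{s}$.
\end{lemma}
\begin{proof}
The resultant of $G$, $G'$ and $u_0x+u_1y+u_2z$ is a nonzero form in $u$ with integer coefficients of size $O(|G|^{s'}|G'|^s)$. It is divisible by $(u\cdot P)^i$, where we write $P$ as a primitive vector. Apply Gelfond's inequality.
\end{proof}

\subsection{Two results on varieties}
We will use the trivial bound: an affine variety of dimension $j$ and degree $O(1)$ has $O(T^j)$ integer points in any cube of side $T\ge1$. We also need the following.

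\begin{thm}[Dimension growth, Salberger \cite{Sal}]\label{thm:DG}
An integral projective variety $V$ over $\Q$ of degree at least $2$ has $O_{V,\epsilon}(B^{\dim V+\epsilon})$ rational points of height at most $B$.
\end{thm}

\begin{thm}[Yomdin--Gromov parametrization; see \cite{Bur, PW}]\label{thm:YG}
A bounded semialgebraic subset of $\R^N$ of dimension at most $n$ is covered by the images of finitely many $C^2$ maps $(0,1)^n\to\R^N$ with bounded first and second derivatives.
\end{thm}

\section{Counting curves with a rational multiple point}

In this section $2\le k\le d-2$, and $r=r(d,k)$.

\subsection{The lattices $\Lambda_P$}
For $P\in\PP^2(\Q)$, let $\Lambda_P\subset S_d(\Z)$ consist of the forms vanishing to order at least $m$ at $P$. It has rank $r$. Put
$$w:=(k+1)\frac{m(m+1)}2.$$

\begin{lemma}\label{lem:covol}
We have $\covol(\Lambda_P)\asymp H(P)^w$ and $\lambda_r(\Lambda_P)\ll H(P)^m$.
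\end{lemma}
\begin{proof}
Write $P$ as a primitive vector, of Euclidean length $\|P\|$. The integer linear forms vanishing at $P$ make up a lattice of covolume $\|P\|$. It has a basis $l_1,l_2$ with $|l_1|,|l_2|\ll H(P)$. The products of $l_1^bl_2^{m-b}$ with monomials of degree $k$ span $\Lambda_P\otimes\Q$, which bounds $\lambda_r$.

Choose an integer linear form $l_0$ with $l_0(P)=1$. The forms $l_0^al_1^bl_2^c$ of degree $d$ with $a\le k$ are a basis of $\Lambda_P$. We compute the covolume for the Bombieri inner product. This is invariant under $O(3)$, and the monomials are orthogonal with $\|x^ay^bz^c\|^2=a!b!c!/d!$. The covolume does not change if we add a real combination of $l_1,l_2$ to $l_0$, or apply an element of $SL_2(\R)$ to $(l_1,l_2)$. So we may assume that $l_0,l_1,l_2$ are orthogonal, of lengths $\|P\|^{-1},\|P\|^{1/2},\|P\|^{1/2}$. The covolume is then a constant times $\|P\|$ to the power
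$$\sum_{a=0}^k(d-a+1)\frac{d-3a}{2}=w.\qedhere$$
\end{proof}

There are $O(T^3)$ points $P$ with $H(P)\le T$, and $w-m>3$. So the following series converges.

\begin{defn}\label{def:const}
Let $\mathcal B_P=\{F\in\Lambda_P\otimes\R:|F|\le1\}$. Define
$$\kappa_{d,k}:=\sum_{P\in\PP^2(\Q)}\frac{\vol(\mathcal B_P)}{\covol(\Lambda_P)},\qquad c_{d,k}:=\frac{\kappa_{d,k}}{2\zeta(r)}.$$
\end{defn}

\subsection{Multiple points of large height}
Let $M_P(B)$ be the number of integral forms $F\in\Lambda_P$ with $|F|\le B$.

\begin{lemma}\label{lem:large}
We have $\displaystyle\sum_{H(P)^m>B}M_P(B)\ll B^{r-1}$.
\end{lemma}
\begin{proof}
Fix $P$ with $H:=H(P)>B^{1/m}$ and $M_P(B)>0$. Fix an integral $F\in\Lambda_P$ with $|F|\le B$. Put $\Pi=\prod_i\min(B,\lambda_i)$, so that $M_P(B)\ll B^r/\Pi$ by Lemma \ref{lem:lattice}(a).

Write $B=H^{m\theta}$ with $0\le\theta<1$. Since $1\le\lambda_i\ll H^m$, we have $\min(B,\lambda_i)\gg\lambda_i^\theta$. Since $k+1$ and $m+1$ are at least $3$ and have sum $d+2$, it follows that
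\begin{equation}\label{eq:Pi}
\Pi\gg\covol(\Lambda_P)^\theta\gg B^{w/m}\ge B^{3(d-1)/2}.
\end{equation}

\textit{Case 1: $m\ge3$.} The form $F$ is coprime to any of its nonzero partial derivatives, and the two curves meet at $P$ with multiplicity at least $m(m-1)\ge6$. By Lemma \ref{lem:bezout}, $H^6\ll B^{2d-1}$. There are $O(B^{d-1/2})$ such points $P$. By \eqref{eq:Pi} they contribute $O(B^{r-(d-2)/2})$.

\textit{Case 2: $m=2$.} We claim that $\Pi\gg H^6$. Granting this, \eqref{eq:Pi} gives
$$\Pi=\Pi^{2/3}\,\Pi^{1/3}\gg H^4B^{(d-1)/2},$$
and the lemma follows because $\sum_PH(P)^{-4}$ converges.

Let $G$ be a primitive $\Q$-irreducible factor of the first basis vector $v_1$ that vanishes at $P$, and let $s=\deg G$. Then $|G|\ll\lambda_1\le B$. Put $i=\sigma_{d-s}+1$ and
$$b=r-i+1=\frac{s(2d+3-s)}2-3.$$
The function $b/s$ is concave in $s$, and is at least $d/2$ at $s=1$ and at $s=d$. Hence $b\ge sd/2$, and in particular $i\le r$. Put $\beta=\min(B,\lambda_i)$.

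There is a form $G'$ of degree at most $d$, coprime to $G$, with $|G'|\ll\beta$, that meets $G$ at $P$ with multiplicity at least $2$. Indeed:
\begin{itemize}
\item if $\lambda_i\le B$, take one of $v_1,\dots,v_i$ that is not a multiple of $G$;
\item if $\lambda_i>B$ and $G\nmid F$, take $F$;
\item if $\lambda_i>B$ and $G\mid F$, then $G$ is proportional to $F$, and we take a nonzero partial derivative of $F$.
\end{itemize}
Lemma \ref{lem:bezout} gives $H^2\ll\lambda_1^d\beta^s$. On the other hand $\Pi\ge\lambda_1^r$ and $\Pi\ge\beta^b$, and $r=\sigma_d-3\ge d^2/2$. Therefore
$$H^2\ll\Pi^{d/r+s/b}\le\Pi^{4/d}.$$
As $d\ge12$, this proves the claim.
\end{proof}

\subsection{The asymptotic formula}
Call a form $F\in S_d$ \textbf{standard} if it is integral and its curve has exactly one singular point, which is ordinary of multiplicity $m$. If $F$ has integer coefficients, this point is rational. A standard form has genus $g_k+m$.

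\begin{prop}\label{prop:count}
The number of integral $F\in S_d(\Z)$ with $|F|\le B$ that have a rational point of multiplicity at least $m$ is
$$\kappa_{d,k}B^r+O(B^{r-1}).$$
All but $O(B^{r-1})$ of them are standard.
\end{prop}
\begin{proof}
A general form in $\Lambda_P\otimes\C$ is standard. To see this, take $P=(0:0:1)$. The point $P$ is the only base point, so a general member is smooth elsewhere by Bertini's theorem. Its tangent cone at $P$ is reduced of degree $m$. It is integral because $z^kf_m(x,y)+f_d(x,y)$ is integral for general binary forms $f_m,f_d$, by Eisenstein's criterion. So the non-standard forms lie on a hypersurface in $\Lambda_P\otimes\C$. The group $GL_3$ acts transitively on the points $P$, so the degree of this hypersurface can be taken independent of $P$.

Suppose $H(P)^m\le B$. By Lemmas \ref{lem:lattice}(b) and \ref{lem:covol}, both $M_P(B)$ and the number of standard forms in $\Lambda_P(B)$ equal
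$$\frac{\vol(\mathcal B_P)}{\covol(\Lambda_P)}B^r+O\big(B^{r-1}H(P)^{m-w}\big).$$
The errors sum to $O(B^{r-1})$. The terms of $\kappa_{d,k}$ with $H(P)^m>B$ sum to $O(B^{(3-w)/m})=O(B^{-1})$. A standard form lies in only one $\Lambda_P$, so we get at least $\kappa_{d,k}B^r+O(B^{r-1})$ standard forms. By Lemma \ref{lem:large}, $\sum_PM_P(B)$ is at most the same quantity.
\end{proof}

\begin{example}[Cubic points in degree $12$]
Take $d=12$ and $k=3$, so that $m=9$, $r=46$ and $w=180$. There are $\asymp B^{91}$ curves of degree $12$ and height at most $B$. Theorem \ref{thm:main1} says that $\sim c_{12,3}B^{46}$ of them have infinitely many points of degree at most $3$. Almost all of these have genus $19$ and a rational point of multiplicity $9$.

The constant becomes more explicit if we measure height by the Bombieri norm, which does not affect the proofs. By the computation in Lemma \ref{lem:covol}, it is then
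$$\frac{\pi^{23}}{2\cdot 23!\,\zeta(46)}\prod_{\substack{a+b+c=12\\ a\le3}}\Big(\frac{12!}{a!\,b!\,c!}\Big)^{1/2}\sum_{P\in\PP^2(\Q)}\|P\|^{-180}.$$
\end{example}

\section{Proof of Theorem \ref{thm:main1}}

\subsection{Precise statement of Theorem \ref{thm:main1}}
\begin{thm}\label{thm:details1}
Let $d\ge12$ and $3\le k\le d-2$. For every $\epsilon>0$,
$$N_{d,k}(B)=c_{d,k}B^r+O(B^{r-1+\epsilon}).$$
All but $O(B^{r-1+\epsilon})$ of the curves counted are standard and have $a(C)=k$.
\end{thm}

\subsection{Moving divisors are collinear}
Traces of differentials are a standard source of Cayley--Bacharach conditions; see \cite{BCD}. The version below allows a nonzero trace, so that it also applies to divisors moving in an abelian variety.

\begin{lemma}\label{lem:trace}
Let $p_1,\dots,p_n$ be distinct nonconstant holomorphic maps from a disc, with coordinate $t$, to $X(\C)$. Suppose there is a linear functional $v$ on $H^0(K)$ such that
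$$\sum_ip_i^*\omega=v(\omega)\,dt\qquad\text{for all }\omega\in H^0(K).$$
Let $j\ge1$. Assume that $h^0(K-jL)>n$, or that $v=0$ and $h^0(K-jL)>0$. Then $n\ge j+2$. If moreover $n\le2j+1$, the points $\nu(p_i(t))$ are collinear for every $t$.
\end{lemma}
\begin{proof}
Lift $\nu\circ p_i$ to a holomorphic map $x_i$ into $\C^3\setminus\{0\}$. For $\omega\in H^0(K-jL)$ and $G\in S_j$ we have $G\omega\in H^0(K)$, and
$$v(G\omega)=\sum_ic_i(t)\,G(x_i(t)).$$
Here the holomorphic functions $c_i$ depend on $\omega$ but not on $G$. If $\omega\ne0$, none of them vanishes identically.

Fixing one value of $t$, we see that the map $H^0(K-jL)\to S_j^*$ sending $\omega$ to $G\mapsto v(G\omega)$ has rank at most $n$. Under either assumption, its kernel contains some $\omega\ne0$. For $t$ outside a discrete set, the $c_i(t)$ attached to this $\omega$ are nonzero, and the points $\nu(p_i(t))$ are distinct because $\nu$ is birational. Now apply Lemma \ref{lem:CB}. Collinearity extends to all $t$ by continuity.
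\end{proof}

The lemma applies to the fibers of a map $X\to Y$ when $Y$ has genus at most $1$, since the trace of $\omega$ is a holomorphic form on $Y$. In genus $0$ we have $v=0$. In genus $1$ we take $t$ to be a flat coordinate.

\begin{lemma}\label{lem:four}
Let $X\to Y$ be a map of degree $4$ to a curve of genus $1$. If its general fiber is not collinear, then $g\le3d/2+1$.
\end{lemma}
\begin{proof}
No three points of a general fiber are collinear. Otherwise the fourth point would be singled out, and would give a section of $X\to Y$.

Let $Z\to Y$ be the Galois closure, of degree $h$, with its four maps $\pi_i:Z\to X$ of degree $h/4$. Let $I_{ij}$ be the degree of the pullback of the diagonal under $(\pi_i,\pi_j):Z\to X^2$. By the Riemann--Hurwitz formula, $\sum_{i<j}I_{ij}=h(g-1)$.

The determinant of the coordinates of three points is a section of $L\boxtimes L\boxtimes L$ on $X^3$, and it vanishes on the three diagonals. Its pullback under $(\pi_i,\pi_j,\pi_l)$ is nonzero. Hence $I_{ij}+I_{il}+I_{jl}\le3dh/4$. Summing over the four triples gives $2h(g-1)\le3dh$.
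\end{proof}

\subsection{The exceptional variety}
Let $\phi:X\to Y$ have degree $n\ge2$, and suppose that its general fiber is collinear. The lines spanned by the fibers define a nonconstant map $\ell$ from $Y$ to the dual plane. For $\gamma\in\{0,1\}$, let $\cC(n,\gamma,e)$ be the set of integral forms with $g\ge2$ that admit such a map $\phi$, where $Y$ has genus $\gamma$ and $\deg\ell^*\OO(1)=e$. Note that $e\ge1+\gamma$.

\begin{lemma}\label{lem:ruled}
If $\cC(n,\gamma,e)$ is nonempty, then $ne<2d$. Its members satisfy
$$2g-2\le(n-1)(2d-ne)+(2\gamma-2)n,$$
and
$$\dim\cC(n,\gamma,e)\le(n+1)d+(1-\gamma)n+\gamma-e\Big(\frac{n(n+1)}2-3\Big).$$
\end{lemma}
\begin{proof}
Consider the ruled surface $T=\{(y,x)\in Y\times\PP^2:x\in\ell(y)\}$. Let $f$ be the class of a fiber, and let $\xi$ be the pullback of a line in $\PP^2$. Then
$$\xi^2=e,\qquad \xi\cdot f=1,\qquad K_T\equiv-2\xi+(e+2\gamma-2)f.$$
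The map $(\phi,\nu)$ sends $X$ birationally onto a curve $D\subset T$ with $D\cdot f=n$ and $D\cdot\xi=d$. Thus $D\equiv n\xi+(d-ne)f$, and
$$D^2=n(2d-ne),\qquad-K_T\cdot D=2d-ne+(2-2\gamma)n.$$
Adjunction gives the bound on $g$. Since $g\ge2$, it follows that $2d-ne>0$, and so $-K_T\cdot D>0$.

The normal bundle $\OO_D(D)$ therefore has degree greater than $2p_a(D)-2$. So the Hilbert scheme of $T$ has dimension at $D$ at most
$$h^0(\OO_D(D))=\frac{D^2-K_T\cdot D}{2}=(n+1)d+(1-\gamma)n-e\,\frac{n(n+1)}2.$$
Up to isomorphism, the pairs $(Y,\ell)$ depend on $3e-1+\gamma$ parameters. Scaling $F$ adds one more.
\end{proof}

For the rest of this section, $3\le k\le d-2$. Note that $g_k\ge g_3\ge10$.

\begin{defn}
Let $\cZ\subset S_d$ be the Zariski closure of the union of the following sets:
\begin{enumerate}[label=(Z\arabic*)]
\item the integral forms with $g\le g_k$;
\item the sets $\cC(k,0,e)$ with $e\ge2$;
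\item the sets $\cC(n,1,e)$ with $2\le n\le k$;
\item if $k=3$, the integral forms with $g\ge2$ and $h^0(K-L)\le3$ such that $X$ is a triple cover of a curve of genus $1$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:Z}
We have $\dim\cZ\le r$. The number of $F\in\cZ\cap S_d(\Z)$ with $|F|\le B$ is $O(B^{r-1+\epsilon})$.
\end{prop}
\begin{proof}
The set (Z1) has dimension at most $3d+g_k=r$, by Proposition \ref{prop:plane}(a).

Only finitely many sets in (Z2) and (Z3) are nonempty. For (Z2), the bound in Lemma \ref{lem:ruled} equals
$$r+2-(e-1)\Big(\frac{k(k+1)}2-3\Big)\le r-1.$$
For (Z3) we have $e\ge2$, so the bound is at most $(n+1)d+7-n(n+1)$. If $n\ge3$, this is less than $r(d,n)\le r$. If $n=2$, it is $3d+1\le r(d,3)\le r$.

In (Z4), triple covers of genus $g$ of curves of genus $1$ depend on $2g-2$ parameters. The bundle $L$ depends on at most $g$ parameters, and $h^0(L)\le d+4-g$. A triple of sections up to scaling determines $C$, and $C$ determines $F$ up to scaling. So the dimension is at most
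$$(2g-2)+g+3(d+4-g)=3d+10\le4d-2=r.$$

The variety $\cZ$ is a cone, is stable under $\mathrm{Aut}(\C)$, and is stable under $GL_3(\C)$. Hence it is defined over $\Q$, and each of its geometric components is stable under the connected group $GL_3(\C)$. The representation $S_d$ is irreducible and $r<\sigma_d$, so no component is linear. Theorem \ref{thm:DG}, applied to the components of $\PP(\cZ)$, bounds the number of primitive forms by $O(B^{r-1+\epsilon})$. Summing over the content of $F$ gives the result.
\end{proof}

\subsection{Curves outside the exceptional variety}
\begin{prop}\label{prop:classify}
Let $F\in S_d(\Z)$ be integral, with $F\notin\cZ$ and $a(C)\le k$. Then $a(C)=k$, and $C$ has a rational point of multiplicity $d-k$.
\end{prop}
\begin{proof}
Put $n=a(C)$. Since $F\notin\cZ$, we have $g>g_k$.

Suppose first that there is a $\Q$-morphism $\phi:X\to\PP^1$ of degree $n$. By Proposition \ref{prop:plane}(d), $h^0(K-(k-2)L)>0$. Apply Lemma \ref{lem:trace} with $j=k-2$. It shows that $n=k$. Since $k\le2j+1$, it also shows that the fibers are collinear. So $F\in\cC(k,0,e)$ for some $e$, and $e=1$ by (Z2). Thus $\ell$ is an isomorphism from $\PP^1$ onto the pencil of lines through a point $P$. This point is rational, because $\ell$ is defined over $\Q$. Projection from $P$ is $\ell\circ\phi$, so $d-\mult_PC=k$, as required.

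From now on suppose that there is no such morphism. We will reach a contradiction. Every closed point $D\in X$ of degree $n$ has $h^0(D)=1$, since otherwise it would lie in a base point free pencil over $\Q$.

\textit{Step 1: $n\le d/2$.} The use of residual divisors here follows \cite{DK, SV}. Suppose $n>d/2$, so that $n\ge7$. The closed points of degree $n$ give an infinite set $\Sigma$ of rational points of $\Pic^nX$. By Theorem \ref{thm:Faltings}, there is a translate $A$ of a nonzero abelian subvariety in which $\Sigma\cap A$ is dense. On a dense open set $A^\circ\subset A$, each class $x$ contains a unique effective divisor $D_x$, and $D_x$ is reduced.

Fix $x_0\in\Sigma\cap A^\circ$. Near $x_0$ we can write $D_x=\sum_iq_i(x)$ with each $q_i$ holomorphic. No $q_i$ is constant: otherwise all the $D_x$ would share a point, whereas distinct closed points are disjoint. So for a general tangent direction $v$ of $A$, the maps $p_i(t)=q_i(x_0+tv)$ are nonconstant. By the definition of the Abel--Jacobi map, $\sum p_i^*\omega=v(\omega)\,dt$.

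Take $j=\lfloor n/2\rfloor$. By Proposition \ref{prop:plane}(d),
$$h^0(K-jL)>g_n-g_{j+2}=\sum_{i=j+2}^{n-1}(d-i).$$
The sum is at least $n$. For $n=7$ and $n=8$ it equals $2d-11$ and $2d-13$. For $n\ge9$ it has $\tau=\lceil n/2\rceil-2\ge3$ distinct terms, each at least $3$, so it is at least $\tau(\tau+5)/2\ge2\tau+4\ge n$. By Lemma \ref{lem:trace}, $\nu(D_{x_0})$ lies on a line.

For all but finitely many $x_0$, the set $\nu(D_{x_0})$ has $n$ points. The line is then unique, and so it is defined over $\Q$. Subtracting $D_{x_0}$ from the corresponding line section leaves an effective $\Q$-rational divisor of degree $d-n$, in the class $L-x_0$. This gives infinitely many such divisors. Hence $a(C)\le d-n<n$, a contradiction.

\textit{Step 2: $X$ is a degree $n$ cover of an elliptic curve.} Apply Theorem \ref{thm:KV}(b) repeatedly. We obtain a $\Q$-morphism $X\to Y$ of degree $u\ge1$ with $n=ub$, where $b=a(Y)$. Moreover, either $b=1$, or $b\ge2$ and $Y$ has genus at most $b(b-1)$.

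Suppose $b\ge2$. Proposition \ref{prop:plane}(c) gives
$$g\le\psi(b):=n(b-1)+\Big(\frac nb-1\Big)(d-1).$$
If $n=2$, then $g\le2<g_k$. So let $n\ge3$. Since $d-n\ge6$,
$$g_n-\psi(2)=\frac{(n-2)(d-n)}2-n\ge0.$$
Also $\psi(n)=n(n-1)\le g_n$. For $n=3,4$ this holds because $g_3\ge10$ and $g_4\ge19$. For $n\ge5$ it holds because $d\ge2n$ gives $g_n\ge(n-2)(3n-1)/2$. The function $\psi$ is convex on $[2,n]$, so $g\le g_n\le g_k$, which is false.

Hence $b=1$ and $u=n$. The curve $Y$ has infinitely many rational points and is not $\PP^1$, so it is an elliptic curve. As $g\ge2$, we have $n\ge2$.

\textit{Step 3: the contradiction.} By (Z3), the general fiber of $X\to Y$ is not collinear. In particular $n\ge3$. With $j=\lfloor n/2\rfloor$, Lemma \ref{lem:trace} shows that $h^0(K-jL)\le n$. Hence $g\le g_{j+2}+n$.
\begin{itemize}
\item If $n\ge5$, then $j+2\le n-1$ and $g_n-g_{n-1}=d-n+1>n$. So $g\le g_n\le g_k$.
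\item If $n=4$, then Lemma \ref{lem:four} gives $g\le3d/2+1\le2d-5=g_4\le g_k$.
\item If $n=3$, then $h^0(K-L)\le3$ and $g\le d+1\le g_4$. So $k=3$, and $F$ lies in (Z4).
\end{itemize}
In each case $F\in\cZ$, contrary to assumption.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}/Theorem \ref{thm:details1}}
Let $M(B)$ be the number of integral $F\in S_d(\Z)$ with $|F|\le B$ and $a(C)\le k$. Every form counted in Proposition \ref{prop:count} is counted by $M(B)$. By Proposition \ref{prop:classify}, every other form counted by $M(B)$ lies in $\cZ$. Propositions \ref{prop:count} and \ref{prop:Z} now give
$$M(B)=\kappa_{d,k}B^r+O(B^{r-1+\epsilon}).$$
All but $O(B^{r-1+\epsilon})$ of these forms are standard and lie outside $\cZ$, and these have $a(C)=k$. Finally, each curve has exactly two primitive equations. By M\"obius inversion,
$$N_{d,k}(B)=\frac12\sum_{l\le B}\mu(l)M(B/l)=c_{d,k}B^r+O(B^{r-1+\epsilon}).\qed$$

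\section{Proof of Theorem \ref{thm:main2}}

\subsection{Precise statement of Theorem \ref{thm:main2}}
\begin{thm}\label{thm:details2}
Let $d\ge300$. Then
$$N_{d,2}(B)=c_{d,2}B^{3d}+O(B^{3d-1}).$$
All but $O(B^{3d-1})$ of the curves counted are standard and have $a(C)=2$.
\end{thm}

\subsection{Linear systems with assigned singularities}
Let $F$ be integral. Blow up the singular points of $C$, including the infinitely near ones, until the strict transform $\widetilde C$ is smooth. Let $\widetilde S$ be the resulting surface, and put
$$\rho(F):=h^0(\widetilde S,\widetilde C).$$
Suppose $S'\to\PP^2$ is any sequence of point blow-ups on which the strict transform $D$ of $C$ is smooth. Then $S'$ dominates $\widetilde S$, so $h^0(S',D)\le\rho(F)$.

\begin{lemma}\label{lem:rho}
If $g\le d-1$ and $C$ has no point of multiplicity at least $d-2$, then $\rho(F)\le2d+6$.
\end{lemma}
\begin{proof}
Let $m_1\ge m_2\ge\cdots$ be the multiplicities of the points blown up, and let $M=\sum m_i$. Then
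$$\sum m_i(m_i-1)=(d-1)(d-2)-2g,\qquad\widetilde C^2=2g-2+3d-M.$$
Restricting to $\widetilde C$ and using Riemann--Roch, we get
$$\rho(F)\le\max\{g+3d-M,\ g+1\}.$$
So it suffices to show that $M\ge2d-7$.

If $m_1\le d/2$, then $(d/2-1)M\ge(d-1)(d-4)$. This gives $M\ge2d-6-4/(d-2)$.

Otherwise put $t=d-m_1$, so that $3\le t<d/2$. Multiplicities do not increase under blowing up, so we may take the first point to lie in $\PP^2$. By B\'ezout's theorem for lines through it, every other point of $\PP^2$, and every point in its first neighborhood, has multiplicity at most $t$. Hence $m_i\le t$ for all $i\ge2$, and
$$(t-1)(M-m_1)\ge\sum_{i\ge2}m_i(m_i-1)=(t-1)(2d-t-2)-2g.$$
Thus
$$M\ge3d-2t-2-\frac{2(d-1)}{t-1}.$$
The right hand side is concave in $t$. It equals $2d-7$ at $t=3$, and $2d-6-4/(d-2)$ at $t=d/2$.
\end{proof}

The next lemma says that a family which nearly fills its linear span contains a curve with $\rho$ large. The proof is a tangency argument in the style of Terracini's lemma.

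\begin{lemma}\label{lem:span}
Let $W\subset S_d$ be an irreducible closed cone of dimension $j$ whose general member is integral. Let $u$ be the dimension of its linear span $U$. Then every nonempty open subset of $W$ contains an integral form $F$ with
$$\rho(F)\ge3j-2u.$$
\end{lemma}
\begin{proof}
The case $j=1$ is trivial, so let $j\ge2$. We use induction on $u-j$.

The system $U$ contains an integral form and $u\ge2$, so it has no fixed component. Resolve its base points by blow-ups $S'\to\PP^2$. Then $U$ becomes a base point free system on $S'$, and defines a morphism $\psi:S'\to\PP^{u-1}$. Let $D_F$ be the divisor on $S'$ attached to $F\in U$.

No exceptional curve lies in $D_F$ for all $F\in W$, since $W$ spans $U$. So there is a dense open cone $W^\circ\subset W$ on which $F$ is integral and $D_F$ is the strict transform of its curve. Since $\rho$ is invariant under scaling, we may shrink $W^\circ$ so that it suffices to find $F$ in $W^\circ$.

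If $D_F$ is smooth for some $F\in W^\circ$, then $\rho(F)\ge u\ge3j-2u$, and we are done. By Bertini's theorem, this happens when $u=j$. So assume that $D_F$ is singular for every $F\in W^\circ$. Then $u>j\ge2$.

The incidence variety $\{(F,q):F\in W^\circ,\ q\in\operatorname{Sing}D_F\}$ has a component $I$ of dimension $j$ that dominates $W$. Let $\Gamma\subset S'$ be the closure of the image of $I$, and let $\tau=\dim\Gamma$. If $\Gamma$ were a point, it would be a base point of $U$. So $\tau\in\{1,2\}$.

We claim that $\psi|_\Gamma$ is generically finite. If not, a general $q\in\Gamma$ lies on a curve contracted by $\psi$. For $(F,q)\in I$, the divisor $D_F$ contains this curve, and being integral it equals this curve. Then the restriction of $U$ to $D_F$ has dimension at most $1$, and its kernel is $\C F$. This contradicts $u\ge3$.

Now fix a general $q\in\Gamma$. By the claim, $\rank d\psi_q\ge\tau$. Let $W'\subset W$ be the closure of a component of the fiber of $I$ over $q$. It is an irreducible cone of dimension $j'=j-\tau$, and it meets $W^\circ$. Its span consists of sections vanishing to order at least $2$ at $q$. This imposes $1+\rank d\psi_q$ conditions on $U$, so the span has dimension $u'\le u-1-\tau$. Hence $u'-j'<u-j$. By induction, there is $F\in W'\cap W^\circ$ with
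$$\rho(F)\ge3j'-2u'\ge3j-2u+2-\tau\ge3j-2u.\qedhere$$
\end{proof}

\subsection{Nearby integer points span a small space}
We use the determinant method of Bombieri--Pila \cite{BP} with linear polynomials only. Its combination with Theorem \ref{thm:YG} is as in Pila--Wilkie \cite{PW}.

\begin{lemma}\label{lem:det}
Let $V\subset S_d$ be a fixed closed cone of dimension at most $n$. Fix $0<\theta<1/2$ and an integer $R$ with $n\theta<R(1-2\theta)$. For $B$ large, the forms $F\in V\cap S_d(\Z)$ with $|F|\le B$ can be divided into $O(B^{(1-\theta)n})$ sets, each of which has diameter $O(B^\theta)$ and lies in a linear subspace of dimension at most $n+R$. The implied constants here may depend on $V$, $\theta$ and $R$.
\end{lemma}
\begin{proof}
The points $F/B$ lie in the set of real points of $V$ of norm at most $1$. Cover this set by finitely many maps $\varphi$ as in Theorem \ref{thm:YG}. Divide $(0,1)^n$ into $O(B^{(1-\theta)n})$ cubes of side at most $B^{\theta-1}$. Group the forms according to the map $\varphi$ and the cube.

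Let $F_0,\dots,F_{n+R}$ lie in one group. By Taylor's formula, $F_i-F_0=a_i+b_i$. Here the $a_i$ lie in one real subspace of dimension at most $n$, and $|a_i|\ll B^\theta$ and $|b_i|\ll B^{2\theta-1}$. This gives the bound on the diameter. It also gives
$$|(F_1-F_0)\wedge\dots\wedge(F_{n+R}-F_0)|\ll B^{n\theta+R(2\theta-1)}.$$
The exponent is negative and the wedge product has integer coordinates, so it vanishes for $B$ large. The group therefore lies in an affine subspace of dimension less than $n+R$.
\end{proof}

\subsection{Counting the exceptional curves}
Let $\cE\subset S_d$ be the set of integral forms with no point of multiplicity at least $d-2$, such that either $g\le1$ or $X$ is a double cover of a curve of genus at most $1$.

\begin{prop}\label{prop:E}
If $d\ge300$, the number of $F\in\cE\cap S_d(\Z)$ with $|F|\le B$ is $O(B^{3d-1})$.
\end{prop}
\begin{proof}
Two points are always collinear, so a member of $\cE$ with $g\ge2$ lies in some $\cC(2,\gamma,e)$. By Lemma \ref{lem:ruled}, this set has dimension at most $3d+2$, and its members have $g\le d-e+2\gamma-1\le d-1$. The forms with $g\le1$ have dimension at most $3d+1$. So the closure $V$ of $\cE$ is a cone of dimension at most $n:=3d+2$. By Proposition \ref{prop:plane}(b), every integral form in $V$ has $g\le d-1$.

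Apply Lemma \ref{lem:det} with $\theta=1/15$ and $R=\lfloor n/13\rfloor+1$. Consider one of the resulting sets, and let $U$ be a complex subspace of dimension at most $n+R$ containing it. By B\'ezout's theorem, $V\cap U$ has $O(1)$ components, each of degree $O(1)$.

Let $W$ be a component that meets $\cE$. Being integral and having no point of multiplicity at least $d-2$ are open conditions. So Lemma \ref{lem:rho} applies on a nonempty open subset of $W$. Together with Lemma \ref{lem:span}, it gives
$$\dim W\le j_0:=\frac{2(n+R)+2d+6}{3}.$$
By the trivial bound, our set contains $O(B^{\theta j_0})$ forms of $\cE$. The total count is therefore $O(B^{n-\theta(n-j_0)})$. Since $R\le(3d+15)/13$,
$$\theta(n-j_0)=\frac{d-4-2R}{45}\ge\frac{7d-82}{585}\ge3.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}/Theorem \ref{thm:details2}}
Let $F\in S_d(\Z)$ be integral with $a(C)\le2$. By Faltings' theorem and Theorem \ref{thm:KV}(a), either $F\in\cE$ or $C$ has a point of multiplicity at least $d-2$. Such a point is unique, because $2(d-2)>d$, and so it is rational. Conversely, a curve with such a point has $a(C)\le2$.

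By Propositions \ref{prop:count} and \ref{prop:E}, the number of these forms with $|F|\le B$ is
$$\kappa_{d,2}B^{3d}+O(B^{3d-1}),$$
and all but $O(B^{3d-1})$ of them are standard. A standard form has genus $d-2\ge2$, so $a(C)=2$ by Faltings' theorem. M\"obius inversion completes the proof, as in Section 5. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorems \ref{thm:details1} and \ref{thm:details2}, $100\%$ of the curves are standard and have $a(C)=k$. For such a curve the $\Q$-gonality is at least $a(C)$. It is at most $k$, by projection from the singular point.
\end{proof}

\end{document}
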